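\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator{\av}{av}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Balancing vectors in the cube by signs and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vector balancing problem in which every vector receives a sign and a permutation of its coordinates. We prove that any finite family of vectors in $[-1,1]^n$ can be balanced in this way into $[-2,2]^n$. The constant $2$ is optimal for every $n\ge2$, and this answers a question of Niles-Weed, Sadovsky and Shkrob. If all the partial sums are to be controlled, we show that the optimal dimension-free constant is $3$. We also give a coordinatewise bound for vectors in the unit ball of $\ell_p^n$.
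\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words and phrases.} Vector balancing, discrepancy, signed series, rearrangements.}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 52A40, 11K38, 46B20.}}

For $x\in\RR^n$ write $\osc(x)=\max_j x_j-\min_j x_j$, and call $x,y\in\RR^n$ ``oppositely ordered'' if $(x_i-x_j)(y_i-y_j)\le0$ for all $i,j$. This note is built around the elementary fact that such a pair satisfies
\begin{equation}\label{eq:osc}
\osc(x+y)\le\max\{\osc(x),\osc(y)\}.
\end{equation}
To see this, observe that the difference between the $i$-th and the $j$-th coordinates of $x+y$ is the sum of $x_i-x_j$ and $y_i-y_j$. These numbers have opposite signs, so the modulus of their sum is at most the larger of their moduli. Adding vectors in opposite order is a classical device. It appears in the scheduling algorithms of Hsu \cite{Hsu} and of Coffman and Yannakakis \cite{CY}, and in the rearrangement algorithm of Puccetti and R\"uschendorf \cite{PR}.

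In the usual vector balancing problem one is given vectors $v_1,\dots,v_k$ in the unit ball $B_p^n$ of $\ell_p^n$, and looks for signs $\eps_i\in\{-1,1\}$ which make $\|\sum\eps_iv_i\|_q$ small. For $p=q=\infty$ the best possible bound has order $\sqrt n$, by the results of Spencer \cite{Spencer} and Gluskin \cite{Gluskin}. All the partial sums can be bounded by $2n$, as shown by B\'ar\'any and Grinberg \cite{BG}. Recently, Niles-Weed, Sadovsky and Shkrob \cite{NSS} studied the variant in which one may also permute the coordinates of each vector. We use the following notation for the resulting constants.

\begin{definition}\label{def:beta}
Let $1\le p,q\le\infty$. We denote by $\beta_n(p,q)$ the least number $\beta$ such that for every $k$ and all $v_1,\dots,v_k\in B_p^n$ there are signs $\eps_i$ and permutation matrices $P_i$ with
\[
\Big\|\sum_{i=1}^k\eps_iP_iv_i\Big\|_q\le\beta .
\]
The constant $\beta_n^*(p,q)$ is defined in the same way, with the stronger requirement that $\|\sum_{i=1}^t\eps_iP_iv_i\|_q\le\beta$ for every $t\le k$.
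\end{definition}

For $q=\infty$ and $p<\infty$, a range which includes the setting of the Koml\'os problem, the optimal leading constant as $n\to\infty$ was found in \cite{NSS}. It was pointed out there that the endpoint $p=q=\infty$ behaves differently: the two vectors $(1,1,\dots,1)$ and $(1,-1,0,\dots,0)$ show that the constant is at least $2$. Finding the sharp constant in this case was left as an open problem. Our first theorem solves it, in every dimension.

\begin{theorem}\label{thm:two}
Let $n\ge2$. Then $\beta_n(\infty,\infty)=2$.
\end{theorem}

A bound of $3$ is easy to get from \eqref{eq:osc}. One uses the permutations to keep the oscillation of the running sum at most $2$, and the signs to keep the average of its coordinates in $[-1,1]$. This greedy procedure controls all the partial sums, whereas our proof of Theorem \ref{thm:two} selects the signs globally and controls only the last one. Our second theorem shows that the loss cannot be avoided.

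\begin{theorem}\label{thm:three}
Let $n\ge2$. Then
\[
3-\frac{2}{n^{1/4}}\le\beta_n^*(\infty,\infty)\le3-\frac2n .
\]
In particular, $\sup_n\beta_n^*(\infty,\infty)=3$.
\end{theorem}

The new content of Theorem \ref{thm:three} is the lower bound. It comes from an explicit sequence of $O(\log n)$ vectors, and it holds even though the whole sequence is known before any sign or permutation is chosen.

Inequality \eqref{eq:osc} can also be applied on several blocks of coordinates at once. Together with the Beck--Fiala theorem, this gives the following estimate for finite $p$.

\begin{theorem}\label{thm:weak}
Let $n\ge1$, $1\le p<\infty$ and $v_1,\dots,v_k\in B_p^n$. Then there are signs $\eps_i$ and permutation matrices $P_i$ such that $s=\sum_{i=1}^k\eps_iP_iv_i$ satisfies
\[
|s_t|\le48\,t^{-1/p}\qquad\text{for all } t\in\{1,\dots,n\}.
\]
\end{theorem}

For the norm $\|s\|_\infty$ this is weaker than the result of \cite{NSS}. Its advantage is that one choice of signs and permutations serves all exponents $q$, and gives the correct order of $\beta_n(p,q)$ for each of them, see Corollary \ref{cor:orders}.

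Here is the plan of the note. Section \ref{sec:opp} collects the properties of addition in opposite order which we need. In Section \ref{sec:total} we prove a two-parameter version of Theorem \ref{thm:two}. Section \ref{sec:partial} contains the proof of Theorem \ref{thm:three}, and Section \ref{sec:lp} that of Theorem \ref{thm:weak}. Section \ref{sec:remarks} gives two complements and a question which remains open.

\section{Addition in opposite order}\label{sec:opp}

Let $x^\uparrow$ and $x^\downarrow$ be the non-decreasing and the non-increasing rearrangements of $x\in\RR^n$, and put $\one=(1,\dots,1)$. We will use two notions of the center of a vector,
\[
\av(x)=\frac1n\sum_{j=1}^nx_j\qquad\text{and}\qquad
\md(x)=\frac12\big(\max_jx_j+\min_jx_j\big).
\]
Both are odd functions of $x$, invariant under permutations, and $1$-Lipschitz with respect to $\|\cdot\|_\infty$. They are related to the norm by
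\begin{equation}\label{eq:mid}
\|x\|_\infty=|\md(x)|+\tfrac12\osc(x)
\end{equation}
and
\begin{equation}\label{eq:av}
\|x\|_\infty\le|\av(x)|+\big(1-\tfrac1n\big)\osc(x),
\end{equation}
where \eqref{eq:av} follows from $x_i-\av(x)=\frac1n\sum_{j\ne i}(x_i-x_j)$.

Our first lemma is the familiar iteration of \eqref{eq:osc}.

\begin{lemma}\label{lem:greedy}
Let $v_1,\dots,v_k\in\RR^n$ satisfy $\osc(v_i)\le D$ for all $i$. Then there are permutation matrices $P_i$ such that $\osc(\sum_{i=1}^tP_iv_i)\le D$ for every $t\le k$.
\end{lemma}

\begin{proof}
For $t=1,\dots,k$ in turn, choose $P_t$ so that $P_tv_t$ and $\sum_{i<t}P_iv_i$ are oppositely ordered, and apply \eqref{eq:osc}.
\end{proof}

The permutations in this proof may change abruptly when one of the vectors is modified. The sorted sum, however, depends on the vectors in a Lipschitz way. To express this, define
\[
x\oplus y=(x^\uparrow+y^\downarrow)^\uparrow .
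\]
Note that $x\oplus y$ is unchanged if the coordinates of $x$, or those of $y$, are permuted.

\begin{lemma}\label{lem:oplus}
Let $x,y,x',y'\in\RR^n$. Then
\begin{enumerate}
\item[\rm(a)] $\osc(x\oplus y)\le\max\{\osc(x),\osc(y)\}$,
\item[\rm(b)] $\|x\oplus y-x'\oplus y'\|_\infty\le\|x-x'\|_\infty+\|y-y'\|_\infty$,
\item[\rm(c)] $(-x)\oplus(-y)$ is a rearrangement of $-(x\oplus y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{eq:osc} for the pair $x^\uparrow,y^\downarrow$. For (b), the formula
\[
x^\uparrow_j=\min_{|I|=j}\ \max_{i\in I}\ x_i
\]
shows that $x\mapsto x^\uparrow$ is $1$-Lipschitz in $\|\cdot\|_\infty$, and hence so is $x\mapsto x^\downarrow$. The claim now follows from the triangle inequality. For (c), we have
\[
(-x)^\uparrow+(-y)^\downarrow=-(x^\downarrow+y^\uparrow),
\]
and $x^\downarrow+y^\uparrow$ is the vector $x^\uparrow+y^\downarrow$ written in reverse order.
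\end{proof}

\section{Balancing the total sum}\label{sec:total}

It costs nothing extra to bound the norms and the oscillations of the vectors separately, and the result is sharp in both parameters. Moreover, the sequence of signs needs to change at most once.

\begin{theorem}\label{thm:MD}
Let $v_1,\dots,v_k\in\RR^n$ satisfy $\|v_i\|_\infty\le M$ and $\osc(v_i)\le D$ for all $i$. Then there are $j\in\{0,\dots,k\}$ and permutation matrices $P_1,\dots,P_k$ such that
\[
\Big\|-\sum_{i\le j}P_iv_i+\sum_{i>j}P_iv_i\Big\|_\infty\le M+\frac D2 .
\]
If $n\ge2$ and $0\le D\le2M$, this bound cannot be improved, even if arbitrary signs are allowed.
\end{theorem}

\begin{proof}
For $\eps\in\{-1,1\}^k$ define recursively
\[
F_0(\eps)=0,\qquad F_t(\eps)=F_{t-1}(\eps)\oplus(\eps_tv_t)\quad(1\le t\le k),
\]
and write $F=F_k$. We record four properties of this map.

First, $F(\eps)=\sum_i\eps_iP_iv_i$ for some permutation matrices $P_i$ which depend on $\eps$. This holds by induction on $t$, since a permutation applied to a sum may be applied to each summand.

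Second, Lemma \ref{lem:oplus}(a) gives
\begin{equation}\label{eq:Fosc}
\osc(F(\eps))\le D .
\end{equation}

Third, by Lemma \ref{lem:oplus}(c) and induction, $F_t(-\eps)$ is a rearrangement of $-F_t(\eps)$ for every $t$. Therefore
\begin{equation}\label{eq:Fodd}
\md(F(-\eps))=-\md(F(\eps)).
\end{equation}

Fourth, suppose that $\eps$ and $\eps'$ differ only in the $j$-th entry. Then $F_{j-1}(\eps)=F_{j-1}(\eps')$, and Lemma \ref{lem:oplus}(b) yields $\|F_j(\eps)-F_j(\eps')\|_\infty\le2\|v_j\|_\infty$. In each later step the two recursions use the same signed vector, so by Lemma \ref{lem:oplus}(b) the distance between them does not grow. Thus
\begin{equation}\label{eq:Flip}
\|F(\eps)-F(\eps')\|_\infty\le2M .
\end{equation}

For $0\le j\le k$, let $\eps^{(j)}$ have its first $j$ entries equal to $-1$ and the others equal to $1$, and set $\mu_j=\md(F(\eps^{(j)}))$. By \eqref{eq:Fodd} we have $\mu_k=-\mu_0$, so there is $l\in\{1,\dots,k\}$ with $\mu_{l-1}\mu_l\le0$. For this index, \eqref{eq:Flip} gives
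\[
|\mu_{l-1}|+|\mu_l|=|\mu_{l-1}-\mu_l|\le2M .
\]
Hence $|\mu_j|\le M$ for some $j\in\{l-1,l\}$. By \eqref{eq:mid} and \eqref{eq:Fosc} we get $\|F(\eps^{(j)})\|_\infty\le M+D/2$, which is the required bound.

For the last assertion we rescale the example of \cite{NSS}. The vectors $v_1=M\one$ and $v_2=(D/2,-D/2,0,\dots,0)$ satisfy the assumptions. Whatever signs and permutations are chosen, their sum has a coordinate of modulus $M+D/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
A vector $v$ lies in $B_\infty^n$ if and only if $\|v\|_\infty\le1$ and $\osc(v)\le2$. Apply Theorem \ref{thm:MD} with $M=1$ and $D=2$.
\end{proof}

\section{Partial sums, and a forced drift}\label{sec:partial}

The idea behind the lower bound in Theorem \ref{thm:three} is as follows. Suppose that almost all coordinates of the current partial sum are equal to some number $m$. We supply two more vectors, which leave essentially two options. Either the common value goes down and a few coordinates jump up by almost $2$, or the common value goes up and a few coordinates drop. If the jump is too high to be allowed, the common value has to rise. Repeating this, we push it from $1$ to almost $2$, and one further vector then produces a coordinate close to $3$.

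The next lemma describes a single round. Throughout this section $n\ge2$ and $h=\lceil n/2\rceil$.

\begin{lemma}\label{lem:round}
Let $1\le a\le\lfloor n/2\rfloor$ be an integer, let $0<g<1/2$ and let $m\in\RR$. Define two vectors in $B_\infty^n$ by
\begin{align*}
w(a,g)&=(\underbrace{2g-1,\dots,2g-1}_{h+a},\ \underbrace{1,\dots,1}_{n-h-a}),\\
z(g)&=(\underbrace{1-g,\dots,1-g}_{h},\ \underbrace{g-1,\dots,g-1}_{n-h}).
\end{align*}
Assume that at most $a-1$ coordinates of $x\in\RR^n$ differ from $m$. Let
\[
y=x+\eps P\,w(a,g)+\eps'P'z(g),
\]
where $\eps,\eps'$ are signs and $P,P'$ are permutation matrices, and assume that
\begin{equation}\label{eq:ceiling}
\max_jy_j<m+2-3g .
\end{equation}
Then $\eps=1$, and at most $3a-1$ coordinates of $y$ differ from $m+g$.
\end{lemma}

\begin{proof}
Consider the three sets of indices
\[
E=\{j:x_j\ne m\},\quad N=\{j:(Pw(a,g))_j<0\},\quad U=\{j:(\eps'P'z(g))_j>0\}.
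\]
We have $|E|\le a-1$ and $|N|=h+a$. For either value of $\eps'$ we also have $|U|\ge n-h$.

It follows that $|N\cap U|\ge|N|+|U|-n\ge a$, so there is an index $j\in(N\cap U)\setminus E$. If $\eps=-1$, then for this index
\[
y_j=m+(1-2g)+(1-g)=m+2-3g,
\]
contrary to \eqref{eq:ceiling}. Therefore $\eps=1$.

An index $j\in U\setminus(N\cup E)$ would now give $y_j=m+1+(1-g)$, which also violates \eqref{eq:ceiling}. Hence $U\setminus N\subseteq E$. Since $2h-n\le1$, we obtain
\[
|N\setminus U|=|N|-|U|+|U\setminus N|\le(h+a)-(n-h)+(a-1)\le2a .
\]
Thus the set $E'=E\cup(N\setminus U)$ has at most $3a-1$ elements.

Finally, let $j\notin E'$. Then $x_j=m$, and $j$ lies either in both of $N$ and $U$ or in neither. In the first case $y_j=m+(2g-1)+(1-g)=m+g$, and in the second case $y_j=m+1+(g-1)=m+g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We begin with the upper bound. Let $v_1,\dots,v_k\in B_\infty^n$. Choose the signs one after the other, so that the product of $\av(\eps_tv_t)$ and $\av(\sum_{i<t}\eps_iv_i)$ is non-positive. Then all the partial sums have average in $[-1,1]$, and permuting the summands does not change these averages. Lemma \ref{lem:greedy}, applied to the vectors $\eps_iv_i$, provides permutations for which all the partial sums have oscillation at most $2$. By \eqref{eq:av}, their norms are at most $1+2(1-1/n)=3-2/n$.

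For the lower bound, let $R\ge0$ be the largest integer with $3^R\le n/2$, and put $\delta=(3/4)^R$. We will show that
\begin{equation}\label{eq:lower}
\beta_n^*(\infty,\infty)\ge3-\delta .
\end{equation}
This suffices. Since $4/3>3^{1/4}$ and $3^R>n/6$, we have $\delta\le3^{-R/4}<(6/n)^{1/4}<2n^{-1/4}$.

Define
\[
m_r=1-\delta+\Big(\frac43\Big)^r\delta\quad(0\le r\le R),\qquad
g_r=\frac13\Big(\frac43\Big)^r\delta\quad(0\le r<R).
\]
Then $m_0=1$ and $m_R=2-\delta$. For $0\le r<R$ we have $0<g_r\le1/4$ and
\begin{equation}\label{eq:levels}
m_r+g_r=m_{r+1},\qquad m_r+2-3g_r=3-\delta .
\end{equation}
Let $e$ be a vector with $h$ coordinates equal to $1$ and $n-h$ coordinates equal to $-1$. Consider the following sequence of $2R+2$ vectors in $B_\infty^n$:
\[
\one,\quad w(1,g_0),\ z(g_0),\quad w(3,g_1),\ z(g_1),\quad\dots,\quad
w(3^{R-1},g_{R-1}),\ z(g_{R-1}),\quad e .
\]
Suppose that signs and permutations have been chosen so that every partial sum has norm strictly less than $3-\delta$. After reversing all the signs if necessary, the first partial sum is $\one$.

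Let $x^{(r)}$ be the sum of the first $2r+1$ terms. We claim that for $0\le r\le R$, at most $3^r-1$ coordinates of $x^{(r)}$ differ from $m_r$. This is clear for $r=0$. If it holds for some $r<R$, we apply Lemma \ref{lem:round} with
\[
a=3^r,\quad g=g_r,\quad m=m_r,\quad x=x^{(r)},\quad y=x^{(r+1)}.
\]
Condition \eqref{eq:ceiling} holds by the second identity in \eqref{eq:levels}. By the first identity, the conclusion of the lemma is the claim for $r+1$.

In particular, at most $3^R-1$ coordinates of $x^{(R)}$ differ from $2-\delta$. The last term of the sum is a rearrangement of $e$ or of $-e$, so at least $\lfloor n/2\rfloor\ge3^R$ of its coordinates are equal to $1$. Consequently the total sum has a coordinate equal to $3-\delta$. This contradiction proves \eqref{eq:lower}.
\end{proof}

\begin{remark}
The two constants of Definition \ref{def:beta} already differ in small dimensions. For every $n\ge6$, inequality \eqref{eq:lower} gives $\beta_n^*(\infty,\infty)\ge9/4$, while $\beta_n(\infty,\infty)=2$.
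\end{remark}

\section{Vectors in \texorpdfstring{$B_p^n$}{the lp ball}}\label{sec:lp}

To prove Theorem \ref{thm:weak} we reserve a block of coordinates for each dyadic size of the entries. Permutations will control the oscillation inside each block. The averages over the blocks will be balanced by means of the following classical result.

\begin{theorem}[Beck and Fiala \cite{BF}]\label{thm:BF}
If $u_1,\dots,u_k\in\RR^d$ satisfy $\|u_i\|_1\le1$, then there are signs $\eps_i$ with $\|\sum_i\eps_iu_i\|_\infty\le2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
For $j\ge0$ put $b_j=\lceil2^{(j+1)p}\rceil$, and let $J\ge0$ be maximal with $b_0+\dots+b_{J-1}<n$. Split $\{1,\dots,n\}$ into consecutive intervals $I_0,\dots,I_J$, where $|I_j|=b_j$ for $j<J$ and $1\le|I_J|\le b_J$.

For $j<J$, let $n_{ij}$ be the number of entries of $v_i$ with modulus in $(2^{-j-1},2^{-j}]$, and set $n_{iJ}=0$. Since $\|v_i\|_p\le1$,
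\begin{equation}\label{eq:count}
\sum_{j=0}^J\frac{n_{ij}}{b_j}\le\sum_{j=0}^Jn_{ij}2^{-(j+1)p}\le1 .
\end{equation}
In particular $n_{ij}\le b_j$. After permuting each $v_i$, we may therefore assume that for every $j<J$ these $n_{ij}$ entries lie in $I_j$. All the remaining entries have modulus at most $2^{-J}$. It follows that for every $j\le J$, all entries of $v_i$ in $I_j$ have modulus at most $2^{-j}$, and that their average $\alpha_{ij}$ satisfies
\[
2^j|\alpha_{ij}|\le\frac{n_{ij}}{b_j}+2^{j-J}.
\]
By \eqref{eq:count}, the vector $u_i=(2^j\alpha_{ij})_{j=0}^J$ has $\|u_i\|_1\le3$. Theorem \ref{thm:BF} provides signs with
\[
\Big|\sum_{i=1}^k\eps_i\alpha_{ij}\Big|\le6\cdot2^{-j}\qquad(0\le j\le J).
\]

Next apply Lemma \ref{lem:greedy}, separately for each $j$, to the restrictions of the vectors $\eps_iv_i$ to $I_j$. We obtain a sum $s$ whose restriction to $I_j$ has oscillation at most $2\cdot2^{-j}$ and average $\sum_i\eps_i\alpha_{ij}$. Hence $|s_t|\le8\cdot2^{-j}$ for $t\in I_j$.

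It remains to compare $2^j$ with $t$. Since $\lceil x\rceil\le3x/2$ for $x\ge2$, every $t\in I_j$ satisfies
\[
t\le b_0+\dots+b_j\le\frac32\sum_{l=0}^j2^{(l+1)p}\le3\cdot2^{(j+1)p}.
\]
Thus $t^{1/p}\le6\cdot2^j$, and $|s_t|\le48\,t^{-1/p}$.
\end{proof}

\begin{corollary}\label{cor:orders}
Let $1\le p,q\le\infty$ and $n\ge2$. Up to factors which depend only on $p$ and $q$,
\[
\beta_n(p,q)\asymp
\begin{cases}
1&\text{if }p<q,\\
(\log n)^{1/p}&\text{if }p=q,\\
n^{1/q-1/p}&\text{if }p>q.
\end{cases}
\]
\end{corollary}

\begin{proof}
For $p<\infty$ the upper bounds follow from Theorem \ref{thm:weak}, by estimating the $\ell_q$ norm of $(t^{-1/p})_{t=1}^n$. For $p=\infty$ they follow from Theorem \ref{thm:two}. A single vector shows that $\beta_n(p,q)\ge\max\{1,n^{1/q-1/p}\}$, so only the lower bound for $p=q<\infty$ is left.

Let $A=\lceil3^p\rceil$ and $L=\lfloor\log_An\rfloor$. For $0\le j\le L$, let $v_j\in B_p^n$ have $A^j$ entries equal to $A^{-j/p}$ and all other entries equal to $0$. Consider any sum $s=\sum_j\eps_jP_jv_j$. Let $T_j$ be the set of indices which lie in the support of $P_jv_j$, but not in the support of any $P_lv_l$ with $l<j$. These sets are disjoint, and
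\[
|T_j|\ge A^j-\sum_{l<j}A^l\ge\tfrac12A^j .
\]
For $t\in T_j$ we have
\[
|s_t|\ge A^{-j/p}\Big(1-\sum_{l\ge1}3^{-l}\Big)=\tfrac12A^{-j/p}.
\]
Therefore $\|s\|_p^p\ge2^{-p-1}(L+1)\ge2^{-p-1}\log n/\log A$.
\end{proof}

\section{Some further remarks}\label{sec:remarks}

The proof of Theorem \ref{thm:two} is constructive. One evaluation of the map $F$ requires sorting $O(k)$ vectors of length $n$. Since $\mu_k=-\mu_0$, an index $l$ with $\mu_{l-1}\mu_l\le0$ can be located by bisection. For $k\ge2$, the signs and the permutations are thus found with $O(kn\log n\log k)$ arithmetic operations and comparisons.

The same sharp constant holds for matrices. If $A_1,\dots,A_k$ are Hermitian $n\times n$ matrices of operator norm at most $1$, then there are signs $\eps_i$ and unitary matrices $U_i$ with
\[
\Big\|\sum_{i=1}^k\eps_iU_iA_iU_i^*\Big\|\le2 .
\]
This follows by diagonalizing the matrices and applying Theorem \ref{thm:two} to their vectors of eigenvalues. For $n\ge2$, the identity matrix together with a matrix having both $1$ and $-1$ as eigenvalues shows that the bound is attained.

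Finally, Theorem \ref{thm:three} identifies the limit of $\beta_n^*(\infty,\infty)$, but not its value for a given $n\ge3$. The difference $3-\beta_n^*(\infty,\infty)$ lies between $2/n$ and $2n^{-1/4}$, and we do not know its true order.

\end{document}
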